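\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\tG}{\widetilde{G}}
\newcommand{\rc}[1]{\mu^{\mathrm{RC}}_{#1,p,q}}
\newcommand{\lra}{\leftrightarrow}

\begin{document}

\title{A short disproof of the bunkbed conjecture for random cluster measures with $0<q<2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ayyer, Linusson and Ravichandran showed, with the help of a computer, that the bunkbed conjecture fails for the random cluster measure when $0.56<q<1.43$. We give a short, self-contained proof by hand. It works for every $0<q<2$ and every $0<p<1$, and so includes a new disproof of the original conjecture for percolation. The interval cannot be extended, since H\"aggstr\"om proved the conjecture for $q=2$.
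\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Stack two copies of a graph, join each vertex to its twin, and delete edges at random. It seems that a vertex should reach a target on its own level at least as easily as the twin of that target. This is Kasteleyn's bunkbed conjecture~\cite[Remark~5]{BK}. It is now known to be false, but the known proofs make it hard to see where the wrong sign comes from. In the example given here, it comes from the factor $q-2$ in the chromatic polynomial of a triangle. We start with the definitions.

\begin{definition}
Let $G$ be a finite graph. Its \emph{bunkbed graph} $\tG$ has two vertices $x_1,x_2$ and a vertical edge $x_1x_2$ for each vertex $x$ of $G$, and two horizontal edges $x_1y_1$, $x_2y_2$ for each edge $xy$ of $G$.
\end{definition}

\begin{definition}
Let $0<p<1$ and $q>0$. The \emph{random cluster measure} on a finite graph $H=(V,E)$ selects a set $S\subseteq E$ of open edges with probability
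\[
\rc{H}(S)\propto p^{|S|}(1-p)^{|E\setminus S|}q^{\kappa(S)},
\]
where $\kappa(S)$ counts the components of $(V,S)$.
\end{definition}

The bunkbed conjecture with parameters $p,q$ asserts that
\begin{equation}
\label{bunkbed}
\rc{\tG}(u_1\lra v_1)\ \geq\ \rc{\tG}(u_1\lra v_2)
\end{equation}
for all $G$ and all vertices $u,v$ of $G$. H\"aggstr\"om~\cite[Theorem~2.4]{Hag} proved it for $q=2$, using the Ising model. Gladkov, Pak and Zimin~\cite{GPZ} disproved it for percolation, that is, for $q=1$. Their proof has three parts: a hypergraph counterexample which Hollom~\cite{Hol} verified by enumeration, a switching argument showing that this example survives perturbation, and estimates for a fan-shaped gadget that stands in for each hyperedge. Ayyer, Linusson and Ravichandran then studied general $q$. Alongside positive results in special cases, they obtained the following.

\begin{theorem}[{\cite[Theorem~1.6]{ALR}}]
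\label{thm:ALR}
For each $q$ with $0.56<q<1.43$, inequality \eqref{bunkbed} fails for some $p$, $G$, $u$ and $v$.
\end{theorem}

Their proof, the only one we know of, evaluates a weighted version of the Gladkov--Pak--Zimin example by computer. Two further reductions remove the conditioning on the vertical edges and the unequal weights. We prove a stronger statement directly.

\begin{theorem}
\label{thm:main}
For every $0<q<2$ and every $0<p<1$, there is a finite connected simple graph $G$ with vertices $u,v$ such that
\[
\rc{\tG}(u_1\lra v_1)\ <\ \rc{\tG}(u_1\lra v_2).
\]
\end{theorem}

After recalling the link with vertex colourings in Section~\ref{sec:background}, we give the proof in two steps.
\begin{enumerate}
\item In Section~\ref{sec:ladder}, we tie each rung of a ladder to two out of three extra vertices, called posts. The bunkbed difference, without its normalization, is a polynomial in the strength of these ties. Its top coefficient has five terms, one for each partition of the posts. When $q<2$ and the ladder is long, the dominant term has the sign of $q-2$.
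\item In Section~\ref{sec:cliques}, we replace each post by a large complete graph. This gives an ordinary bunkbed graph with the same $p$ on every edge.
\end{enumerate}

No result of the papers above is used, but several ideas are borrowed. The layout of three posts and a single post-free path comes from~\cite{Hol}, and long paths joined to a post come from~\cite{GPZ}. What changes here is that \emph{every} vertex of the path is tied strongly to \emph{two} posts. Spins were applied to the bunkbed problem in~\cite{Hag}. The cancellation in Lemma~\ref{lem:pairs} is a colouring version of Linusson's mirror argument~\cite{Lin}. Hollom~\cite{Hol} also blows up posts into large sets of vertices, in the setting of site percolation.

\section{Background}
\label{sec:background}

\subsection{Notation}

Throughout, $p$ is fixed, and
\[
w=\frac{p}{1-p},\qquad \lambda=2+w.
\]
We write $[q]=\{1,\dots,q\}$ when $q$ is an integer, $\delta$ for the Kronecker delta, $I$ for the identity matrix and $J$ for the all-ones matrix.

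If the edges of $H=(V,E)$ carry weights $w_e>0$, the random cluster measure gives $S$ a probability proportional to $q^{\kappa(S)}\prod_{e\in S}w_e$. Taking all $w_e=w$ recovers $\rc{H}$. For vertices $u_1,v_1,v_2$ of $H$, the probability of $u_1\lra v_1$ minus that of $u_1\lra v_2$ has the sign of
\begin{equation}
\label{defD}
D=\sum_{S\subseteq E}q^{\kappa(S)}\Big(\prod_{e\in S}w_e\Big)
\big(\mathbf 1[u_1\lra v_1]-\mathbf 1[u_1\lra v_2]\big).
\end{equation}

\subsection{Colourings}

Since $D$ is a polynomial in $q$, it is determined by its values at the integers $q\geq3$. For these we have the Fortuin--Kasteleyn identity~\cite{FK}, \cite[Section~1.4]{Gri}:
\begin{equation}
\label{FK}
\frac{q-1}{q}\,D=\sum_{\sigma:V\to[q]}
\big(\delta_{\sigma(u_1),\sigma(v_1)}-\delta_{\sigma(u_1),\sigma(v_2)}\big)
\prod_{xy\in E}\big(1+w_{xy}\,\delta_{\sigma(x),\sigma(y)}\big).
\end{equation}
To check it, expand the product as a sum over $S\subseteq E$. The term $S$ retains the $q^{\kappa(S)}$ colourings that are constant on its components. Over these, the average of $\delta_{\sigma(x),\sigma(y)}$ is $\frac1q+\frac{q-1}{q}\mathbf 1[x\lra y]$ for any two vertices $x,y$.

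\section{A ladder with three posts}
\label{sec:ladder}

Let $n\geq1$ and $L=4n$. The bunkbed graph of a path $u=x^1,x^2,\dots,x^L=v$ is a ladder with rungs $x^m_1x^m_2$. Give all its edges weight $w$, and add three vertices $a,b,c$, the \emph{posts}. Divide the rungs into four consecutive blocks of $n$, and let $T_m$ be
\[
\{a,b\},\qquad \{b,c\},\qquad \{a,b\},\qquad \{a,c\}
\]
according as rung $m$ lies in block $1$, $2$, $3$ or $4$. Join both ends of rung $m$ to both posts in $T_m$ by edges of weight $z-1$, where $z>1$; see Figure~\ref{fig:ladder}. We call this weighted graph $H_{n,z}$ and write $D_n(q,z)$ for its polynomial \eqref{defD}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}
\foreach \i in {1,2,3,4}
  \node[draw,minimum width=2.1cm,minimum height=0.7cm] (B\i) at (2.8*\i,0) {block \i};
\draw[double,double distance=5pt] (B1)--(B2) (B2)--(B3) (B3)--(B4);
\node[left] at (B1.west) {$u_1,u_2$};
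\node[right] at (B4.east) {$v_1,v_2$};
\node[circle,fill,inner sep=2pt,label=above:$a$] (a) at (7,1.7) {};
\node[circle,fill,inner sep=2pt,label=below:$b$] (b) at (5.6,-1.7) {};
\node[circle,fill,inner sep=2pt,label=below:$c$] (c) at (8.4,-1.7) {};
\draw[thick] (a)--(B1.north) (a)--(B3.north) (a)--(B4.north);
\draw[thick] (b)--(B1.south) (b)--(B2.south) (b)--(B3.south);
\draw[thick] (c)--(B2.south) (c)--(B4.south);
\end{tikzpicture}
\caption{The graph $H_{n,z}$. A line from a post to a block stands for edges to all $2n$ vertices of the block.}
\label{fig:ladder}
\end{figure}

\begin{proposition}
\label{prop:ladder}
Let $0<q<2$. There is an $n$ such that $D_n(q,z)<0$ for all sufficiently large $z$.
\end{proposition}

We first write $D_n$ as a sum of cyclic products. For ordered pairs of colours $P=(i,j)$ and $Q=(k,l)$, put
\[
B(P,Q)=\delta_{ik}-\delta_{il}-\delta_{jk}+\delta_{jl},
\qquad
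A(P,Q)=B(P,Q)+w(\delta_{ik}\delta_{jl}-\delta_{il}\delta_{jk}).
\]
Both functions are symmetric in $P$ and $Q$. Both are also \emph{odd} in each argument, meaning that they change sign when that pair is reversed. In the product
\[
\Pi=A(P_1,P_2)\,A(P_2,P_3)\cdots A(P_{L-1},P_L)\,B(P_L,P_1),
\]
each $P_m$ occurs in two factors. So $\Pi$ depends only on the unordered pairs, and we may order each pair as we please when evaluating it.

\begin{lemma}
\label{lem:pairs}
For every integer $q\geq3$,
\[
\frac{q-1}{q}\,D_n(q,z)=w^{L-1}\sum_{\sigma:\{a,b,c\}\to[q]}\ \sum_{P_1,\dots,P_L}z^{d_1+\dots+d_L}\,\Pi,
\]
where each $P_m$ runs over the two-element subsets of $[q]$, and $d_m\leq2$ is the number of posts $t\in T_m$ with $\sigma(t)\in P_m$.
\end{lemma}

\begin{proof}
In \eqref{FK}, fix the colours of the posts and let $P_m=(\sigma(x^m_1),\sigma(x^m_2))$. The product over the edges is $\prod_{m\leq L}r_m(P_m)\prod_{m<L}h(P_m,P_{m+1})$, where
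\[
r_m(i,j)=(1+w\delta_{ij})\prod_{t\in T_m}z^{\delta_{i,\sigma(t)}+\delta_{j,\sigma(t)}},
\qquad
h\big((i,j),(k,l)\big)=(1+w\delta_{ik})(1+w\delta_{jl}).
\]
This product is unchanged when the two levels of the ladder are exchanged. We may therefore replace the difference of deltas in \eqref{FK} by $\frac12B(P_L,P_1)$. Writing $\bar Q$ for the reversal of $Q$, we have
\[
r_m(\bar Q)=r_m(Q),\qquad h(P,Q)-h(P,\bar Q)=wA(P,Q).
\]
An odd function $\varphi$ vanishes on the pairs $(k,k)$. Grouping $Q$ with $\bar Q$ thus gives
\[
\sum_{Q\in[q]^2}h(P,Q)\,r_m(Q)\,\varphi(Q)
=w\sum_{Q=(k,l),\ k<l}A(P,Q)\,r_m(Q)\,\varphi(Q),
\]
and the result is an odd function of $P$. Starting from $\varphi=B(\,\cdot\,,P_1)$, apply this to the sums over $P_L,P_{L-1},\dots,P_2$ in turn. The summand becomes $\frac12w^{L-1}\,\Pi\prod_m r_m(P_m)$. It is unchanged by reversing $P_1$, and vanishes if the entries of $P_1$ are equal. So restricting $P_1$ to increasing pairs removes the factor $\frac12$. Finally, $r_m(P_m)=z^{d_m}$ when the entries of $P_m$ differ.
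\end{proof}

To describe the top coefficient in $z$, define the following polynomials in $q$:
\begin{equation}
\label{fg}
f_k=(1+w)^k+\sum_{j=0}^{k-1}(q+w)^j(1+w)^{k-1-j},
\qquad
g_k=f_{k+1}-wf_k.
\end{equation}

\begin{lemma}
\label{lem:top}
For every real $q$, the polynomial $D_n(q,z)$ has degree at most $2L$ in $z$, and the coefficient of $z^{2L}$ is $q^2w^{L-1}\Phi_n$, where
\[
\Phi_n=(q-2)\lambda^{4n-4}+2\lambda^{3n-2}f_{n+1}+\lambda^{3n-1}g_n+\lambda^{2n-2}f_{n+1}g_n+g_{4n-1}.
\]
\end{lemma}

\begin{proof}
Both claims are polynomial identities in $q$, so we may assume that $q\geq3$ is an integer. Lemma~\ref{lem:pairs} gives the degree bound, and shows that a term has degree $2L$ exactly when $P_m\supseteq\sigma(T_m)$ for all $m$. Call a block \emph{free} if its two posts have the same colour. In every other block the pairs are \emph{forced}: $P_m=\sigma(T_m)$. We claim that, for fixed $\sigma$, the sum of $\Pi$ over the terms of degree $2L$ is as follows.
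\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c|c}
\text{colours of the posts}&\text{number of such }\sigma&\text{free blocks}&\text{sum of }\Pi\\
\hline
\text{all different}&q(q-1)(q-2)&\text{none}&\lambda^{4n-4}\\
\sigma(b)=\sigma(c)\neq\sigma(a)&q(q-1)&2&2\lambda^{3n-2}f_{n+1}\\
\sigma(a)=\sigma(c)\neq\sigma(b)&q(q-1)&4&\lambda^{3n-1}g_n\\
\sigma(a)=\sigma(b)\neq\sigma(c)&q(q-1)&1,3&\lambda^{2n-2}f_{n+1}g_n\\
\text{all equal}&q&1,2,3,4&(q-1)g_{4n-1}
\end{array}
\]

In the first row, the four blocks carry pairs $P,Q,P,R$, where any two of $P,Q,R$ share exactly one colour. Each of the $4n-4$ factors within blocks equals $\lambda$. The other four factors are $A(P,Q)=A(Q,P)=\pm1$ and $A(P,R)=B(R,P)=\pm1$, so their product is $1$.

In the remaining rows, some colour $\alpha$ is used by at least two posts, and hence belongs to every $P_m$. Write each pair as $(\alpha,j)$ with $j\neq\alpha$. On these pairs, $A$ and $B$ are the $(q-1)\times(q-1)$ matrices
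\[
A=(1+w)I+J,\qquad B=I+J=A-wI.
\]
Since $J^2=(q-1)J$, we have
\[
A^k=(1+w)^kI+\frac{(q+w)^k-(1+w)^k}{q-1}\,J.
\]
So every diagonal entry of $A^k$ is $f_k$, and every diagonal entry of $A^kB=BA^k$ is $g_k$. In the last row the sum is the trace of $A^{4n-1}B$, as claimed.

In the three middle rows, all forced pairs are the same. Two consecutive forced rungs contribute the diagonal entry $\lambda$ of $A$, and there are $3n-2$, $3n-1$ and $2n-2$ such factors respectively. If rungs $L$ and $1$ are both forced, they contribute the diagonal entry $2$ of $B$. Each free block lies, in the cyclic order, between two forced rungs. Summing over its pairs gives the diagonal entry $f_{n+1}$ of $A^{n+1}$ for block $2$ or $3$, and the diagonal entry $g_n$ of $A^nB$ for block $1$ or $4$. This completes the table.

Summing over $\sigma$ gives $q(q-1)\Phi_n$, and Lemma~\ref{lem:pairs} yields the stated coefficient.
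\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:ladder}]
Let $\rho=\max(1,q)+w$. As $q<2$, we have $1<\rho<\lambda$. By \eqref{fg}, $0<f_k\leq(k+1)\rho^k$, so $f_k$ and $g_k$ are both $o(\lambda^k)$. Hence
\[
\lim_{n\to\infty}\frac{\Phi_n}{\lambda^{4n-4}}=q-2<0.
\]
Choose $n$ with $\Phi_n<0$. By Lemma~\ref{lem:top}, the leading coefficient of $D_n(q,z)$ as a polynomial in $z$ is negative.
\end{proof}

\section{Replacing the posts by complete graphs}
\label{sec:cliques}

It remains to imitate $H_{n,z}$ by a bunkbed graph in which all edges have weight $w$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:ladder}, we can fix positive integers $n$ and $M$ such that $D_n(q,z)<0$ for $z=(1+w)^M$. Let $\Delta<0$ be the probability of $u_1\lra v_1$ minus that of $u_1\lra v_2$ in $H_{n,z}$.

For $N\geq M+2$, take the path $u=x^1,\dots,x^L=v$ and three disjoint complete graphs $C_a,C_b,C_c$ on $N$ vertices each. Mark $M$ vertices in each $C_t$, and join $x^m$ to the marked vertices of $C_t$ for both $t\in T_m$. The resulting graph $G$ is simple and connected. Write $\mu=\rc{\tG}$, and let $\mathcal E$ be the event that each of the three subgraphs $\widetilde C_t$ of $\tG$ is connected by its own open edges.

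Condition on any configuration of the edges in these subgraphs for which $\mathcal E$ holds. Contracting each $\widetilde C_t$ to one vertex $t$ then changes neither the number of components nor the connections between vertices of the ladder. So the other edges follow the random cluster measure on the contracted graph. There, each end of rung $m$ is joined to each $t\in T_m$ by $M$ parallel edges. Only whether at least one of them is open matters, so they act as a single edge of weight $(1+w)^M-1=z-1$. This gives $H_{n,z}$, and therefore
\begin{equation}
\label{compare}
\mu(u_1\lra v_1)-\mu(u_1\lra v_2)\ \leq\ \mu(\mathcal E)\,\Delta+1-\mu(\mathcal E).
\end{equation}

Given the states of all other edges, an edge is open with probability $p$ or $p/(p+q(1-p))$. Both are at least $p/2$. Revealing the edges one at a time, we see that $\mu$ stochastically dominates percolation with parameter $p/2$. The event $\mathcal E$ is increasing. It holds if each $\widetilde C_t$ has an open vertical edge and, within each of the six copies of a complete graph, every two vertices are joined by an open path of length two. A union bound gives
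\[
1-\mu(\mathcal E)\ \leq\ 3\Big(1-\frac p2\Big)^N+6\binom N2\Big(1-\frac{p^2}{4}\Big)^{N-2},
\]
which tends to $0$ as $N\to\infty$. Since $\Delta$ does not depend on $N$, the right hand side of \eqref{compare} is negative for large $N$.
\end{proof}

\begin{remark}
The graph depends on $p$ and $q$. Theorem~\ref{thm:main} is therefore consistent with the result of~\cite{ALR} for a fixed graph as $p\uparrow1$, and it does not decide their conjecture on the arboreal gas, which is a limit as $p,q\to0$. Unlike the example of~\cite{GPZ}, our graph is not planar, and we have not tried to make it small.
\end{remark}

For $q\geq2$ every term of $\Phi_n$ is nonnegative, so our argument stops exactly at H\"aggstr\"om's value. What remains of \cite[Problem~1.4]{ALR} is the following.

\begin{problem}
For which $q>2$ and $0<p<1$ does \eqref{bunkbed} hold for all graphs?
\end{problem}

\end{document}
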